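\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{asp}[theorem]{Assumption}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dhh}{d_{\mathrm{Hell}}}

\title{A short proof of well-posedness and weak approximation\\
for an elliptic inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dashti and Stuart studied the Bayesian recovery of the log permeability in
Darcy's law from finitely many noisy measurements of the pressure. For the
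prior $\cN(0,(-\Delta)^{-s})$, $s>d/2$, they showed that the posterior is
locally Lipschitz in the data, and that truncating the prior at frequency $N$
changes the posterior mean and covariance of the pressure by $O(N^{-t})$ for
every $t<s-d/2$.

We give a short proof of these results in full. The main simplification
concerns pointwise measurements. We use a norm adapted to the measurement
point, and bound the solution operator in this norm by a single $L^2$ estimate
on nested balls. Point values can then be treated in the same way as bounded
functionals on $H^1$. Neither Calder\'on--Zygmund theory nor De Giorgi--Moser
theory is needed, and the boundary may be arbitrary.

The truncation error is controlled by one Gaussian moment computation. It takes
the place of Fernique's theorem, Kolmogorov's continuity criterion and the
analysis of the Dirichlet kernel.
\end{abstract}

\section{Introduction}\label{sec:intro}

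In models of groundwater flow the permeability is commonly taken to be a log
normal random field, conditioned on measurements of the pressure. To compute
with such a field one truncates its Karhunen--Lo\`eve expansion, and it is then
necessary to know how much the statistics of the pressure have changed.
Charrier \cite{Cha12} studied this question without conditioning. Dashti and
Stuart \cite{DS11} answered it for the conditioned field, within the framework
of \cite{St10}. Our aim is to give a simpler proof of their result.

The pressure $p$ and the log permeability $u$ are related by
\begin{equation}\label{eq:pde}
-\nabla\cdot(\e^{u}\nabla p)=f+\nabla\cdot g\quad\text{in }D,
\qquad p=\phi\quad\text{on }\partial D.
\end{equation}
Here $u$ is a function on $\TT^d=(\R/2\pi\Z)^d$, which we also regard as a
periodic function on $\R^d$. Both bounded domains and the torus occur as $D$ in
\cite{DS11}, and we treat them together. Thus either $D\subset\R^d$ is a
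bounded open set and $V=H^1_0(D)$, or else $D=\TT^d$, $\phi=0$, $f$ has mean
zero, and $V$ consists of the functions in $H^1(\TT^d)$ with mean zero. In both
cases the Poincar\'e inequality holds on $V$, and $p=p(u)$ denotes the weak
solution in $\phi+V$.

The data are
\begin{equation}\label{eq:obs}
y=\cG(u)+\eta,\qquad \cG(u)=\bigl(l_1(p(u)),\dots,l_K(p(u))\bigr),
\end{equation}
where the $l_j$ are either bounded linear functionals on $H^1(D)$ or
evaluations at points of $D$. The noise $\eta\sim\cN(0,\Gamma)$ is independent
of $u$, and $\Gamma$ is positive definite. Given a prior $\mu_0$ for $u$,
Bayes' formula for the posterior reads
\begin{equation}\label{eq:bayes}
\frac{\ud\mu^y}{\ud\mu_0}(u)=\frac{\rho(y-\cG(u))}{Z(y)},\qquad
Z(y)=\int\rho(y-\cG(u))\,\mu_0(\ud u),
\end{equation}
with $\rho(\eta)=\exp(-\frac12|\Gamma^{-1/2}\eta|^2)$. The results to be proved
are Theorems 4.1 and 4.2 of \cite{DS11}, which appear below as
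Theorems~\ref{t:wp} and~\ref{t:main}. They concern
$\mu_0=\cN(0,(-\Delta)^{-s})$ with $s>d/2$. The first says that $\mu^y$ is well
defined and locally Lipschitz in $y$. The second says that truncation at
frequency $N$ produces an error $O(N^{-t})$ in the posterior mean and
covariance of $p$, for any $t<s-d/2$.

The proof in \cite{DS11} has three parts. A general approximation theorem is
derived from Hellinger estimates and Fernique's theorem. The error of Fourier
truncation on H\"older functions is estimated through the Dirichlet kernel.
Finally, $\cG$ is shown to be locally Lipschitz, with a constant that can be
integrated against the prior. For pointwise measurements this last part is much
the deepest. It combines the De Giorgi--Moser $L^\infty$ bound with a global
$W^{1,q}$ estimate adapted from \cite{Sh06}, which in turn uses the
Calder\'on--Zygmund inequality, a partition of unity depending on the
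coefficient, and flattening of the boundary.

The first part has since been simplified. Posterior expectations are analysed
as ratios of prior expectations in \cite{SS12,SST17}, and it is known that very
little need be assumed about $\cG$ when the likelihood is bounded
\cite{La20,Sp20,GO26}. Section~\ref{sec:bayes} follows these works and claims
no novelty. We know of no corresponding simplification of the pointwise
estimate. It is quoted from \cite{DS11} in \cite{DHS12}, while the elliptic
examples of \cite{DS17,SST17} use functionals that are continuous on $H^1_0$.
Point values in the forward problem are treated in \cite{CD13,Te12} by way of
H\"older regularity of $\nabla p$. This is not available here, since
$\nabla p$ may be unbounded under the hypotheses of \cite{DS11}.

Our observation is that no $L^q$ or $L^\infty$ theory for \eqref{eq:pde} is
required. It is enough to control the mean square of $\nabla p$ on dyadic balls
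around each measurement point. We do so by comparison with harmonic functions,
which is the classical method of Morrey and Campanato (see \cite{Ca65} and
\cite[Chapter~3]{HL11}); summing such comparisons over dyadic balls is familiar
from potential estimates such as \cite{KM12}. For the coefficient $\e^u$ the
argument is especially short, and needs no smallness condition on the radius.
Halving a ball $B$ costs a factor $\exp(C\operatorname{osc}_B u)$, and the
product of these factors is at most $\exp(C\|u\|_{C^\alpha})$, which is
integrable against the prior. This is carried out in Section~\ref{sec:obs}.

In Section~\ref{sec:post} we estimate the truncated prior and prove the two
theorems. Moment bounds that are uniform in the truncation were used for the
forward problem in \cite{Cha12}. We obtain them by the well-known device of
combining pointwise Gaussian moments with a Sobolev embedding; compare
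\cite{BT08} and \cite[Section~2]{DHS12}. Section~\ref{sec:conc} comments on the
scope of the argument. No result of \cite{DS11} is used in the proofs.

\section{The Bayesian problem on a Banach space}\label{sec:bayes}

In this section $X$ is any separable Banach space, $\mu_0$ is a probability
measure on $X$, and $\cG:X\to\R^K$ is measurable. The estimates rest on two
facts: $0<\rho\le1$, and both $\rho$ and $\sqrt\rho$ are globally Lipschitz.

\subsection{Existence of the posterior and dependence on the data}

The Hellinger distance $\dhh$ between two measures with densities relative to
$\mu_0$ is $2^{-1/2}$ times the $L^2(\mu_0)$ distance between the square roots
of the densities.

\begin{theorem}\label{t:bayes}
Let $u\sim\mu_0$ and $y=\cG(u)+\eta$. Then \eqref{eq:bayes} defines the
conditional law of $u$ given $y$, and $\dhh(\mu^y,\mu^{y'})\le C|y-y'|$ for
$y,y'$ in any bounded set, with $C$ depending on that set.
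\end{theorem}

\begin{proof}
The function $Z$ is positive and continuous, so it is bounded away from zero on
bounded sets. Up to a constant factor, the law of $(u,y)$ is
\[
\rho(y-\cG(u))\,\mu_0(\ud u)\,\ud y=\mu^y(\ud u)\,Z(y)\,\ud y,
\]
which proves the first claim. Put $a_y=\sqrt{\rho(y-\cG(\cdot))}$. With norms
in $L^2(\mu_0)$,
\[
\sqrt2\,\dhh(\mu^y,\mu^{y'})
=\Bigl\|\frac{a_y}{\|a_y\|}-\frac{a_{y'}}{\|a_{y'}\|}\Bigr\|
\le\frac{2\|a_y-a_{y'}\|}{\|a_y\|}\le\frac{C|y-y'|}{\sqrt{Z(y)}}.\qedhere
\]
\end{proof}

\subsection{Approximation of posterior expectations}\label{ssec:approx}

Let $u\sim\mu_0$ and $u^1,u^2,\dots$ be random elements of $X$ on one
probability space, with expectation $\bbE$. Fix $y$, and let $\nu^N$ be the
posterior given by \eqref{eq:bayes} when $\mu_0$ is replaced by the law of
$u^N$.

\begin{theorem}\label{t:approx}
Let $G$ be a continuous map from $X$ to a Banach space $S$. Suppose that
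$\bbE\|G(u)\|_S^2<\infty$ and that, for some positive sequence $\psi(N)\to0$,
\begin{equation}\label{eq:ms}
\bbE|\cG(u)-\cG(u^N)|^2+\bbE\|G(u)-G(u^N)\|_S^2\le C\psi(N)^2 .
\end{equation}
Then $\|\bbE^{\mu^y}G-\bbE^{\nu^N}G\|_S\le C\psi(N)$, with $C$ independent of
$N$.
\end{theorem}

\begin{proof}
Put $\theta=\rho(y-\cG(u))$, $\theta^N=\rho(y-\cG(u^N))$ and
$\bar G=\bbE^{\mu^y}G$. As $\rho$ is Lipschitz,
$\bbE|\theta^N-\theta|^2\le C\psi(N)^2$. In particular the positive numbers
$\bbE\theta^N$ tend to $Z(y)>0$, and so are bounded away from zero. Since
$\bbE[\theta\,(G(u)-\bar G)]=0$,
\[
(\bbE\theta^N)\bigl(\bbE^{\nu^N}G-\bar G\bigr)
=\bbE\bigl[\theta^N\bigl(G(u^N)-G(u)\bigr)\bigr]
+\bbE\bigl[(\theta^N-\theta)\bigl(G(u)-\bar G\bigr)\bigr].
\]
Both terms on the right are $O(\psi(N))$ by the Cauchy--Schwarz inequality.
\end{proof}

This also gives the general weak error bound of \cite[Theorem~2.6]{DS11}. The
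hypotheses there bound both differences in \eqref{eq:ms} by
$C_\epsilon\exp(\epsilon\|u\|_X^2)\psi(N)$, and $\|G(u)\|_S$ by
$C_\epsilon\exp(\epsilon\|u\|_X^2)$, for every $\epsilon>0$. By Fernique's
theorem they therefore imply ours. We shall not need this remark.

\section{Lipschitz estimates for the observation operator}\label{sec:obs}

We return to \eqref{eq:pde}. The following hypotheses are those of
\cite[Assumption~3.6]{DS11}, without the regularity of the boundary.

\begin{asp}\label{a:data}
One of the following holds.
\begin{itemize}
\item[(i)] Each $l_j$ is a bounded linear functional on $H^1(D)$, and
$f\in H^{-1}(D)$, $g\in L^2(D)$, $\phi\in H^1(D)$.
\item[(ii)] Each $l_j$ is evaluation at a point $x_j\in D$, and $f\in L^r(D)$,
$g\in L^{2r}(D)$, $\phi\in W^{1,2r}(D)$ for some $r>d/2$.
\end{itemize}
\end{asp}

In (ii) we may suppose that $r<\infty$. When $d=1$ it is understood that
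$r\ge1$, so that the equation has a meaning.

Fix $\alpha\in(0,1)$, and let $X$ be the closure of the real trigonometric
polynomials in the H\"older norm
\[
\|u\|_X=\sup_x|u(x)|+\sup_{x\ne x'}\frac{|u(x)-u(x')|}{|x-x'|^\alpha}.
\]
This space is separable. Constants $C$ may depend on $\alpha$, on $D$ and on
the objects in Assumption~\ref{a:data}, but never on the log permeability.

\begin{proposition}\label{p:lip}
Let Assumption~\ref{a:data} hold and let $u,u_1,u_2\in X$. In case (ii), $p(u)$
is continuous in $D$. In both cases $\|p(u)\|_{H^1}\le C\e^{C\|u\|_X}$ and
\[
\|p(u_1)-p(u_2)\|_{H^1}+|\cG(u_1)-\cG(u_2)|
\le C\e^{C(\|u_1\|_X+\|u_2\|_X)}\|u_1-u_2\|_{L^\infty}.
\]
\end{proposition}

\subsection{Bounded linear functionals of $p$}

We arrange the usual energy argument so that it will serve for both cases. For
a vector field $F\in L^2(D)$, let $T_uF$ be the unique $w\in V$ such that
\begin{equation}\label{eq:weak}
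\int_D\e^u\nabla w\cdot\nabla v=\int_DF\cdot\nabla v
\qquad\text{for all }v\in V.
\end{equation}
It exists by the Riesz representation theorem, and the choice $v=w$ gives
\begin{equation}\label{eq:energy}
\|\nabla T_uF\|_{L^2}\le\e^{\|u\|_{L^\infty}}\|F\|_{L^2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:lip} in case (i)]
By the Riesz theorem again, $f+\nabla\cdot g=-\nabla\cdot b$ for some vector
field $b\in L^2(D)$. The weak form of \eqref{eq:pde} then gives
\[
p(u)=\phi+T_u(b-\e^u\nabla\phi),\qquad
p(u_1)-p(u_2)=T_{u_1}\bigl((\e^{u_2}-\e^{u_1})\nabla p(u_2)\bigr).
\]
Suppose that $\|\cdot\|_*$ is a norm on vector fields for which
\begin{equation}\label{eq:three}
\|b\|_*+\|\nabla\phi\|_*\le C,\qquad
\|aF\|_*\le\|a\|_{L^\infty}\|F\|_*,\qquad
\|\nabla T_uF\|_*\le C\e^{C\|u\|_X}\|F\|_* .
\end{equation}
Since $|\e^{u_1}-\e^{u_2}|\le\e^{|u_1|+|u_2|}|u_1-u_2|$, the two identities
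yield
\begin{equation}\label{eq:star}
\begin{aligned}
\|\nabla p(u)\|_*&\le C\e^{C\|u\|_X},\\
\|\nabla(p(u_1)-p(u_2))\|_*
&\le C\e^{C(\|u_1\|_X+\|u_2\|_X)}\|u_1-u_2\|_{L^\infty}.
\end{aligned}
\end{equation}
By \eqref{eq:energy} the $L^2$ norm satisfies \eqref{eq:three}. The Poincar\'e
inequality on $V$ and the boundedness of the $l_j$ complete the proof.
\end{proof}

\subsection{Point values of $p$}

For case (ii) we need a norm that satisfies \eqref{eq:three} and also controls
the value at a point $x_0\in D$. Choose $R\in(0,1]$ with $B(x_0,R)\subset D$,
put $B_n=B(x_0,2^{-n}R)$ and $\gamma=d/(2r)\in(0,1)$, and define
\begin{equation}\label{eq:norm}
[F]_n=\Bigl(\frac1{|B_n|}\int_{B_n}|F|^2\Bigr)^{1/2},\qquad
\|F\|_*=\|F\|_{L^2(D)}+\sup_{n\ge0}2^{-\gamma n}[F]_n .
\end{equation}
This is a Morrey norm with a single centre. In this subsection constants may
depend on $R$, but not otherwise on $x_0$.

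\begin{lemma}\label{l:key}
For $u\in X$, the norm \eqref{eq:norm} satisfies
$\|\nabla T_uF\|_*\le C\e^{C\|u\|_X}\|F\|_*$.
\end{lemma}

\begin{proof}
Put $w=T_uF$, $M=\|u\|_X$ and $\kappa=2^{d/2}$. For a given $n$, let $z$ be the
element of $H^1_0(B_n)$ that minimizes $\int_{B_n}|\nabla w-\nabla z|^2$. Then
$h=w-z$ is harmonic in $B_n$, and $\nabla h$ is orthogonal to $\nabla z$ in
$L^2(B_n)$. The function $|\nabla h|^2$ is subharmonic, so its averages over
concentric balls are nondecreasing in the radius. Hence
\begin{equation}\label{eq:h}
[\nabla h]_{n+1}\le[\nabla h]_n\le[\nabla w]_n .
\end{equation}
Extend $z$ by zero and use it as the test function in \eqref{eq:weak}, after
subtracting its mean if $D=\TT^d$. On dividing by $\e^{u(x_0)}$ we find that
\[
\int_{B_n}|\nabla z|^2=\int_{B_n}\nabla w\cdot\nabla z
=\int_{B_n}\Bigl(\bigl(1-\e^{u-u(x_0)}\bigr)\nabla w+\e^{-u(x_0)}F\Bigr)
\cdot\nabla z .
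\]
On $B_n$ we have $|u-u(x_0)|\le\tau_n:=2^{-\alpha n}M$. By the Cauchy--Schwarz
inequality, therefore,
\begin{equation}\label{eq:z}
[\nabla z]_{n+1}\le\kappa[\nabla z]_n
\le\kappa(\e^{\tau_n}-1)[\nabla w]_n+\kappa\e^M[F]_n .
\end{equation}
Add \eqref{eq:h} and \eqref{eq:z}, and use Bernoulli's inequality
$1+\kappa(\e^\tau-1)\le\e^{\kappa\tau}$. This gives
\begin{equation}\label{eq:rec}
[\nabla w]_{n+1}\le\e^{\kappa\tau_n}[\nabla w]_n+\kappa\e^M[F]_n .
\end{equation}
Since $\sum_n\tau_n\le CM$, iteration yields
\[
[\nabla w]_n\le C\e^{CM}\Bigl([\nabla w]_0+\sum_{k<n}[F]_k\Bigr).
\]
The sum is at most $C2^{\gamma n}\|F\|_*$, and \eqref{eq:energy} bounds both
$[\nabla w]_0$ and $\|\nabla w\|_{L^2}$ by $C\e^M\|F\|_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lip} in case (ii)]
Let $E$ be the fundamental solution of $-\Delta$ (the periodic Green function
if $D=\TT^d$), extend $f$ by zero outside $D$, and take $b=\nabla E*f-g$. Then
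$-\nabla\cdot b=f+\nabla\cdot g$. As $|\nabla E(x)|\le C|x|^{1-d}$ and $2r>d$,
the kernel $\nabla E$ lies locally in $L^{2r/(2r-1)}$. Young's inequality gives
$b\in L^{2r}(D)\subset L^2(D)$, so the $H^1$ estimates of case (i) apply.

By H\"older's inequality, $[F]_n\le|B_n|^{-1/(2r)}\|F\|_{L^{2r}}$, and so
$\|F\|_*\le C\|F\|_{L^{2r}}$. Thus the norm \eqref{eq:norm} has the first
property in \eqref{eq:three}. The second is clear and the third is
Lemma~\ref{l:key}. Consequently \eqref{eq:star} holds in this norm.

It remains to pass to point values. If $w\in H^1(D)$ has mean $w_n$ over $B_n$,
the Poincar\'e inequality on $B_n$ gives
\begin{equation}\label{eq:tel}
|w_{n+1}-w_n|\le2^{d/2}[w-w_n]_n\le C2^{-n}[\nabla w]_n
\le C2^{-(1-\gamma)n}\|\nabla w\|_*,
\end{equation}
and this is summable in $n$. Take first $w=p(u)$. The means $w_n$ are
continuous functions of the centre $x_0$, and by \eqref{eq:star} and
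\eqref{eq:tel} they converge uniformly on $\{x_0:B(x_0,R)\subset D\}$. Their
limit equals $p(u)$ almost everywhere. As $R$ can be arbitrarily small, $p(u)$
has a continuous version in $D$. Now take $w=p(u_1)-p(u_2)\in V$ and $x_0=x_j$.
Since $|w_0|\le C\|\nabla w\|_{L^2}$, summing \eqref{eq:tel} gives
$|w(x_j)|\le C\|\nabla w\|_*$. The estimate for $\cG$ follows from
\eqref{eq:star}.
\end{proof}

\section{The posterior measure for the elliptic problem}\label{sec:post}

Let $s>d/2$ and $\mu_0=\cN(0,(-\Delta)^{-s})$, where $\Delta$ acts on functions
of mean zero on $\TT^d$. The functions
$\varphi_k(x)=(2\pi)^{-d/2}(\cos k\cdot x+\sin k\cdot x)$,
$k\in\Z^d\setminus\{0\}$, form a real orthonormal eigenbasis, and
$|\varphi_k|\le1$. With independent standard normal variables $\xi_k$, put
\[
u^N=\sum_{0<|k|_\infty\le N}|k|^{-s}\xi_k\varphi_k,\qquad u^0=0 .
\]
Then $\mu_0$ is the law of the mean square limit $u=u^\infty$ in $L^2(\TT^d)$,
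and $u^N$ is the Fourier truncation of $u$ used in \cite{DS11}.

Fix $t\in(0,s-d/2)$, and define $X$ using an exponent $\alpha\in(0,1/2)$ with
$t+2\alpha\le s-d/2$. We use the Sobolev embedding
$H^{2\alpha,q}(\TT^d)\subset C^\alpha(\TT^d)$, valid for $q>d/\alpha$
\cite[Chapter~3]{ST87}. It states that, for trigonometric polynomials
$v$,\footnote{For a direct proof, write
$(I-\Delta)^{-\alpha}=c_\alpha\int_0^\infty\tau^{\alpha-1}\e^{-\tau}
\e^{\tau\Delta}\,\ud\tau$. H\"older's inequality, applied to the heat kernel
and its gradient, bounds the norm of $\e^{\tau\Delta}:L^q\to C^\alpha$ by
$C(1+\tau^{-\alpha/2-d/(2q)})$. The integral therefore converges in operator
norm when $q>d/\alpha$.}
\begin{equation}\label{eq:sob}
\|v\|_X\le C\|(I-\Delta)^\alpha v\|_{L^q(\TT^d)} .
\end{equation}

\begin{lemma}\label{l:prior}
We have $u\in X$ almost surely. For all $m\ge1$ and $c>0$,
\[
\bbE\|u-u^N\|_X^m\le C_m(N+1)^{-tm},\qquad
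\sup_{0\le N\le\infty}\bbE\,\e^{c\|u^N\|_X}<\infty .
\]
\end{lemma}

\begin{proof}
Let $0\le N<N'<\infty$ and $\zeta=(I-\Delta)^\alpha(u^{N'}-u^N)$. For each $x$
the variable $\zeta(x)$ is centred and normal, with variance at most
\[
\sum_{|k|_\infty>N}(1+|k|^2)^{2\alpha}|k|^{-2s}
\le C\sum_{|k|_\infty>N}|k|^{-d-2t}\le C(N+1)^{-2t}.
\]
Fix $q>d/\alpha$ and let $\xi$ be standard normal. For $m\ge q$,
\eqref{eq:sob} and Jensen's inequality give
\begin{equation}\label{eq:mom}
\bbE\|u^{N'}-u^N\|_X^m
\le\frac{C^m}{|\TT^d|}\int_{\TT^d}\bbE|\zeta(x)|^m\,\ud x
\le\bigl(A(N+1)^{-t}\bigr)^m\,\bbE|\xi|^m,
\end{equation}
where $A$ does not depend on $m$, $N$ or $N'$. So $(u^N)$ is a Cauchy sequence
of $X$-valued random variables in $m$-th mean. Hence $u\in X$ almost surely,
and \eqref{eq:mom} holds also for $N'=\infty$. Moments of order below $q$ are
controlled by the $q$-th, which completes the first estimate.

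For the second, put $N=0$ in \eqref{eq:mom} and expand
$\bbE\exp(c\|u^{N'}\|_X)$ as a power series. The terms with $m\ge q$ sum to at
most $\bbE\,\e^{cA|\xi|}<\infty$, and the finitely many others are bounded
uniformly in $N'$.
\end{proof}

\subsection{Well-posedness}

\begin{theorem}\label{t:wp}
Let Assumption~\ref{a:data} hold and let $\mu_0=\cN(0,(-\Delta)^{-s})$ with
$s>d/2$. Then the law $\mu^y$ of $u$ given the data \eqref{eq:obs} has the
density \eqref{eq:bayes} with respect to $\mu_0$. For $y,y'$ in any bounded
set, and with $C$ depending on that set,
\[
\dhh(\mu^y,\mu^{y'})\le C|y-y'| .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{l:prior} gives $\mu_0(X)=1$, and $\cG$ is continuous on $X$ by
Proposition~\ref{p:lip}. Apply Theorem~\ref{t:bayes}.
\end{proof}

\subsection{The weak error of Fourier truncation}

As in Subsection~\ref{ssec:approx}, let $\nu^N$ be the posterior obtained when
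the prior is the law of $u^N$. Write $\bar p=\bbE^{\mu^y}p$ and
$\bar p^N=\bbE^{\nu^N}p$ for the two posterior means of the pressure. For
$a\in H^1(D)$, let $a\otimes a$ be the operator
$v\mapsto\langle a,v\rangle_{H^1}a$.

\begin{theorem}\label{t:main}
Under the hypotheses of Theorem~\ref{t:wp}, for every $y$ and every $t<s-d/2$
there is a constant $C$ such that, for all $N\ge1$,
\begin{gather*}
\|\bar p-\bar p^N\|_{H^1}\le CN^{-t},\\
\bigl\|\bbE^{\mu^y}(p-\bar p)\otimes(p-\bar p)
-\bbE^{\nu^N}(p-\bar p^N)\otimes(p-\bar p^N)\bigr\|_{\mathcal L(H^1,H^1)}
\le CN^{-t}.
\end{gather*}
\end{theorem}

\begin{proof}
We may assume that $t>0$, and choose $X$ as above. Let $G(u)$ be either $p(u)$,
with $S=H^1(D)$, or $p(u)\otimes p(u)$, with $S=\mathcal L(H^1,H^1)$. Note that
\begin{equation}\label{eq:tensor}
\|a\otimes a-a'\otimes a'\|_{\mathcal L(H^1,H^1)}
\le(\|a\|_{H^1}+\|a'\|_{H^1})\|a-a'\|_{H^1}.
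\end{equation}
For either choice, Proposition~\ref{p:lip} therefore shows that $G$ is
continuous, that $\|G(u)\|_S\le C\e^{C\|u\|_X}$, and that
\[
|\cG(u)-\cG(u^N)|+\|G(u)-G(u^N)\|_S
\le C\e^{C\|u\|_X}\,\e^{C\|u^N\|_X}\,\|u-u^N\|_X .
\]
By Lemma~\ref{l:prior} and H\"older's inequality, the hypotheses of
Theorem~\ref{t:approx} hold with $\psi(N)=N^{-t}$. Hence the posterior
expectations of $p$ and of $p\otimes p$ are both approximated to order
$N^{-t}$. The covariance under $\mu^y$ is
$\bbE^{\mu^y}(p\otimes p)-\bar p\otimes\bar p$, and similarly under $\nu^N$. So
\eqref{eq:tensor}, applied to $\bar p$ and $\bar p^N$, finishes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have obtained the well-posedness and approximation theorems of Dashti and
Stuart from two estimates: the recursion \eqref{eq:rec} for the equation and
the moment bound \eqref{eq:mom} for the prior. The argument is the same in
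every dimension, for every $r>d/2$, and for rates $t$ above or below one, and
it asks nothing of $\partial D$. The saving comes from estimating only what the
theorems involve. In particular, we have not reproved the auxiliary global
$L^\infty$ and $W^{1,q}$ estimates of \cite{DS11}, since interior measurements
do not require them. For the forward problem the weak rate is known to be twice
the strong rate \cite{Cha12,CD13}; we have not pursued the corresponding
improvement for the posterior.

\end{document}
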